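\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\Ent{{\mathbf{H}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\trans{\operatorname{dist}_{\operatorname{tr}}}
\newcommand\Hel{\operatorname{dist}_{\operatorname{Hel}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cost{\operatorname{cost}}
\newcommand\Err{\mathcal{E}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title{Sharp sumset and inverse sumset bounds for Shannon entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

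\begin{abstract}
Let $X,Y$ be independent discrete random variables in an additive group $G$. When $G$ is torsion-free, it is known from work of Tao and of Wang that $\Ent(X+Y) \geq \frac12 \Ent(X)+\frac12\Ent(Y)+\frac12 \log 2 - o(1)$ as the entropies tend to infinity, with an error inversely proportional to the entropy. We show that the error is at most
$$ (4+o(1)) \exp\Big( -\frac{\pi}{e} e^{\Ent(X)+\Ent(Y)} \Big),$$
and that this is attained, with $X$ and $Y$ identically distributed. We also show, without any log-concavity hypothesis, that all near-extremisers are close to discrete gaussians on arithmetic progressions.

For arbitrary $G$, we bound the entropy transport distance by twice the Ruzsa distance plus a logarithmic term. The factor two is optimal, and we deduce nearly optimal bounds in Tao's inverse sumset theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives sharp quantitative forms of the two principal results in Tao's entropy sumset theory \cite{tao}: the inverse sumset theorem, and the lower bound for the doubling constant in a torsion-free group. Our main result, Theorem \ref{epi}, determines the error term in the second of these asymptotically.

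\subsection{Entropy sumset theory: a short review}

Let $G$ be an additive group. A \emph{$G$-random variable} $X$ takes finitely many values in $G$. If $p_X$ is its distribution, its entropy is $\Ent(X)=\Ent(p_X) := \sum_x F(p_X(x))$, where $F(t) := t \log \frac1t$ and logarithms are natural. We write $A \ll B$ or $A=O(B)$ if $|A| \leq CB$ for an absolute constant $C$, and indicate any dependence of $C$ on parameters by subscripts.

The \emph{doubling constant} and the \emph{Ruzsa distance} are defined by
$$ \log \sigma[X] := \Ent(X_1+X_2)-\Ent(X), \quad \dist_R(X,Y) := \Ent(X_1-Y_1)-\tfrac12\Ent(X)-\tfrac12 \Ent(Y),$$
where $X_1,X_2,Y_1$ are independent copies of $X,X,Y$. The Ruzsa distance obeys the triangle inequality. The \emph{transport distance} $\trans(X,Y)$ is the infimum of $\Ent(X'-Y')$ over all couplings $(X',Y')$ of $X$ and $Y$. A \emph{coset progression} of rank $k$ is the sum $H+P$ of a finite subgroup and a generalised arithmetic progression of rank $k$.

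\begin{theorem}[Tao \cite{tao}]\label{old} Let $X,Y$ be $G$-random variables.
\begin{itemize}
\item[(i)] If $\dist_R(X,Y) \leq \log K$, then $\trans(X,Y) \ll_K 1$.
\item[(ii)] If $\sigma[X] \leq K$, then $\trans(X,U) \ll_K 1$, where $U$ is uniform on some coset progression of rank $O_K(1)$.
\item[(iii)] If $G$ is torsion-free, then $\sigma[X] \geq \sqrt2-o(1)$ as $\Ent(X) \to \infty$.
\end{itemize}
\end{theorem}

\subsection{The inverse theorem}

The bounds obtained in \cite{tao} for (i) and (ii) are triple exponential in $K$. Freiman's theorem has since been greatly improved, most recently by Raghavan \cite{rag}, and Green, Manners and Tao \cite{gmt} showed how to pass from random variables to sets with polynomial losses. These results control the Ruzsa distance from $X$ to a structured set. The following estimate converts such control into a transport bound; we know of no earlier bound that is linear in the Ruzsa distance.

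\begin{theorem}[Transport inequality]\label{transport} For any $G$-random variables $X,Y$,
$$ \trans(X,Y) \leq 2 \dist_R(X,Y) + O\big( \log(2+\dist_R(X,Y)) \big).$$
\end{theorem}

The constant $2$ cannot be lowered, since $\trans(X,Y)=\Ent(X)=2\dist_R(X,Y)$ when $Y$ is deterministic.

\begin{corollary}\label{freiman} If $\sigma[X] \leq K$ with $K \geq 10$, then there is a coset progression of rank $O(\log K \log\log K)$ whose uniform distribution $U$ obeys
$$\trans(X,U) \ll \log K (\log\log K)^2.$$
\end{corollary}

The rank plus the transport distance is always $\gg \log \sigma[X]$ (see \cite[Section 1]{tao}), so this is optimal up to the factors of $\log\log K$. We do not know whether those can be removed; the question is closely tied to the polynomial Freiman-Ruzsa conjecture. We prove Theorem \ref{transport} and Corollary \ref{freiman} in Section \ref{trans-sec}.

\subsection{The torsion-free case}

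Theorem \ref{old}(iii) is a discrete form of the entropy power inequality. Gavalakis, Goh and Kontoyiannis \cite{ggk} conjectured that it extends to summands with different distributions. Wang \cite{wang} proved this, in the form
$$ \Ent(X+Y) \geq \tfrac12 \Ent(X)+\tfrac12\Ent(Y)+\tfrac12 \log 2 - O\Big( \frac{1}{\Ent(X)+\Ent(Y)} \Big)$$
for independent $X,Y$, and asked for the optimal error term and for a description of the near-extremisers. For log-concave variables on $\Z$ of standard deviation $s$, an error $O(\frac{\log s}{s})$ is known \cite{gav}, as are stability estimates with that error \cite{gk}, \cite{egk}. Tao's conjectured extension of (iii) to more summands was proved by Liu \cite{liu}.

It turns out that the true error is doubly exponentially small. Write
$$ \Err(h) := \exp\Big( -\frac{\pi}{e} e^{h} \Big).$$

\begin{theorem}[Optimal error term]\label{epi} Let $G$ be torsion-free, let $X,Y$ be independent $G$-random variables, and put $h := \Ent(X)+\Ent(Y)$. Then
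\begin{equation}\label{main}
\Ent(X+Y) \geq \tfrac12 \Ent(X)+\tfrac12\Ent(Y)+\tfrac12 \log 2 - (4+o(1)) \Err(h),
\end{equation}
where $o(1) \to 0$ as $h \to \infty$, uniformly in $G,X,Y$. This is sharp: if $G \neq \{0\}$, then as $h \to \infty$
\begin{equation}\label{sharp}
\inf_{\Ent(X) \geq h} \log \sigma[X] = \tfrac12 \log 2 - (4+o(1)) \Err(2h).
\end{equation}
\end{theorem}

In particular, the inequality $\sigma[X] \geq \sqrt2$ has counterexamples of arbitrarily large entropy.

The same argument describes the near-extremisers. Let $\phi_s$ be the centred gaussian density of variance $s^2$, and let $\phi := \phi_1$. A \emph{discrete gaussian} of \emph{step} $v \in G \setminus \{0\}$ and \emph{width} $s$ is a probability distribution on a progression $\{x+jv: j \in \Z\}$ whose mass at $x+jv$ is proportional to $\phi_s(j-\mu)$, for some $\mu \in \R$. These are the only infinitely supported discrete distributions that we consider. The \emph{Hellinger distance} is $\Hel(p,q) := \|\sqrt p-\sqrt q\|_{\ell^2}$.

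\begin{theorem}[Inverse theorem at the threshold]\label{stab} There is an absolute constant $C$ with the following property. If $G \neq \{0\}$ and $X,Y,h$ are as in Theorem \ref{epi}, then there are discrete gaussians $\Gamma_1,\Gamma_2$ of the same step and width such that
$$ \Hel(p_X,\Gamma_1)^2+\Hel(p_Y,\Gamma_2)^2 \leq C \Big( \Ent(X+Y)-\frac h2-\frac12 \log 2 + C\Err(h) \Big).$$
\end{theorem}

The exponent $2$ is optimal, as one sees from two wide discrete gaussians of slightly different widths. The proofs use compactness, so $C$ and the rate of decay of the $o(1)$ are ineffective. We do not treat the prime cyclic groups considered in \cite{ggk}, \cite{wang}, or the error term for more than two summands.

The proof has three stages. In Section \ref{reg-sec} we replace $(X,Y)$ by the minimiser of a penalised functional, which obeys a useful pointwise inequality. This is Ekeland's device \cite{ekeland}; penalised minimisers are also central to \cite{cl} and \cite{ggmt}. In Section \ref{qual-sec} we show that such a minimiser is asymptotically gaussian and has gaussian tails. This begins with rearrangement, which was applied to discrete entropy inequalities in \cite{mww}, \cite{wang}, and to stability in the continuous case in \cite{egk2}. In Section \ref{local-sec} we expand to second order around the gaussian, following the general scheme of Bianchi and Egnell \cite{be}. The error term comes from Poisson summation at this last stage. The stages are assembled in Section \ref{final-sec}, and the elementary entropy inequalities that we need are collected in Appendix \ref{app}.

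\section{Transport estimates}\label{trans-sec}

We now prove Theorem \ref{transport}. Take $X,Y$ independent, with distributions $p,q$. Let $r$ be the distribution of $X-Y$, and let $d := \dist_R(X,Y)$. In this section $x$ and $y$ range over the supports of $p$ and $q$. For a non-negative function $\pi(x,y)$, put
$$ \cost(\pi) := \sum_{w \in G} F\Big( \sum_{x-y=w} \pi(x,y) \Big).$$
This is subadditive in $\pi$, because $F$ is subadditive. Our task is to find $\pi$ of small cost with marginals $p,q$. We will move most of the mass by random shifts, in the spirit of channel simulation (see e.g. \cite{le}), and move the rest greedily.

Since $\log_+ t \leq \log t + 1/t$ and $\E \frac{r(X-Y)}{p(X)} \leq 1$, we have
\begin{equation}\label{logplus}
\E \log_+ \frac{p(X)}{r(X-Y)} \leq \Ent(r)-\Ent(p)+1,
\end{equation}
and similarly with $q(Y)$ and $\Ent(q)$ in place of $p(X)$ and $\Ent(p)$.

\begin{lemma}[Paths of length three]\label{paths} There are a distribution $\tilde r$ and functions $a,b \geq 0$ with $\E a(X)+\E b(Y) \leq 6d+2$ such that, for all $x,y$,
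$$ \tilde r(x-y) \geq e^{-a(x)-b(y)} \max(p(x),q(y)).$$
\end{lemma}

\begin{proof} Put $a_0(x) := -\E \log r(x-Y)-\Ent(q)$ and $b_0(y) := -\E \log r(X-y)-\Ent(p)$. These are non-negative by \eqref{gibbs}, and their means sum to $2d$. Let $\tilde r$ be the distribution of $W_1-W_2+W_3$, where the $W_i$ are independent with distribution $r$. The identity $x-y=(x-y')-(x'-y')+(x'-y)$ and Jensen's inequality give
$$ \tilde r(x-y) \geq \E \frac{r(x-Y)r(X-Y)r(X-y)}{p(X)q(Y)} \geq e^{-a_0(x)-b_0(y)-\Ent(r)}.$$
So we may take $a := a_0+(\log p+\Ent(r))_+$ and $b := b_0+(\log q+\Ent(r))_+$. To bound the means, note that $a_0(x) \geq 0$ implies
$$ \log p(x)+\Ent(r) \leq \E \log_+ \frac{p(x)}{r(x-Y)} + \Ent(r)-\Ent(q).$$
The right-hand side is non-negative, and has mean at most $2d+1$ by \eqref{logplus}. The same argument applies to $q$.
\end{proof}

\begin{lemma}[Greedy transport]\label{greedy} Let $0 \leq \mu \leq p$ and $0 \leq \nu \leq q$ have the same total mass $m$. Then there is $\pi$ with marginals $\mu,\nu$ and
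$$ \cost(\pi) \leq 2 \sum_x \mu(x)a(x)+2\sum_y \nu(y)b(y)+O(1).$$
\end{lemma}

\begin{proof} Let $a^*,b^*$ be the non-increasing rearrangements of $a,b$ on $(0,m)$ with respect to $\mu,\nu$. Suppose that measures $\mu' \leq \mu$ and $\nu' \leq \nu$ of mass $t>0$ remain to be matched. Choose $w$ maximising the overlap $\omega := \sum_y \min(\mu'(y+w),\nu'(y))$, and match this much mass using the shift $w$. Averaging over $\tilde r$ and using Lemma \ref{paths}, we have
$$ \omega \geq \sum_{x,y} \tilde r(x-y) \min(\mu'(x),\nu'(y)) \geq \sum_{x,y} \mu'(x)\nu'(y) e^{-a(x)-b(y)} \geq e^{-\Lambda(t)},$$
where $\Lambda(t) := 2\log \frac2t+a^*(t/2)+b^*(t/2)$. As $\Lambda$ is decreasing, this step costs $F(\omega) \leq \int_{t-\omega}^t \Lambda$. No shift is used twice, so the process terminates, with total cost at most $\int_0^m \Lambda$. The claim follows.
\end{proof}

Now set $L := (2+d)^2$ and
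$$ T(x,y) := \Big\lceil L \max\Big( 1, \frac{p(x)}{r(x-y)}, \frac{q(y)}{r(x-y)} \Big) \Big\rceil .$$
By \eqref{logplus}, $\E \log T(X,Y) \leq 2d+2+\log(2L)$. Choose $w_1,w_2,\ldots$ independently with distribution $r$, write $\E_w$ for the expectation over this choice, and define
$$ \pi_j(x,y) := \frac{p(x)q(y)}{r(x-y)T(x,y)} 1_{x-y=w_j} 1_{j \leq T(x,y)}, \qquad \pi := \sum_{j \geq 1} \pi_j.$$
Then $\E_w \pi(x,y)=p(x)q(y)$. Write the marginals of $\pi$ as $S(x)p(x)$ and $S'(y)q(y)$. Each $S(x)$ has mean $1$, and is a sum over $j$ of independent terms in $[0,1/L]$. Hence $\E_w|S(x)-1| \leq L^{-1/2}$. After conditioning on any one $w_j$, the same bound holds with $2L^{-1/2}$. The same is true of $S'(y)$.

Put $M(x,y) := \max(1,S(x),S'(y))$. The marginals of $\pi/M$ are $p-\mu$ and $q-\nu$ for some $\mu,\nu \geq 0$, and
$$ \mu(x) \leq p(x)|S(x)-1| + \sum_{j,y} \pi_j(x,y) \big( |S(x)-1|+|S'(y)-1| \big).$$
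Thus $\E_w \mu \leq 5L^{-1/2}p$, and similarly $\E_w \nu \leq 5L^{-1/2}q$. By Lemmas \ref{paths} and \ref{greedy}, we can match $\mu$ to $\nu$ at expected cost $O(1)$.

It remains to bound the cost of $\pi/M$. Let $m_j$ be the mass of $\pi_j/M$, so that $\sum_j m_j \leq 1$. Let $\eps := 1/(2+d)$, and apply the inequality $F(m) \leq m \log \frac1\rho+\rho$ with $\rho=\eps j^{-1-\eps}$. This gives
$$ \cost(\pi/M) \leq \sum_j F(m_j) \leq (1+\eps) \sum_j m_j \log j + \log \frac1\eps+2.$$
Since $\E_w \sum_j m_j \log j \leq \E \log T(X,Y)$, the expected total cost is at most $2d+O(\log(2+d))$. This proves Theorem \ref{transport}.

\begin{proof}[Proof of Corollary \ref{freiman}] We have $\dist_R(X,X) \leq 2\dist_R(X,-X) \leq 2\log K$. By \cite[Proposition 1.2]{gmt}, there is then a finite set $A$ whose uniform distribution $U_A$ obeys $\dist_R(X,U_A) \ll \log K$, and such that $|A-A| \leq K^{O(1)}|A|$; hence also $|A+A| \leq K^{O(1)}|A|$.

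By Raghavan's theorem \cite{rag}, for some $D \asymp \log K \log\log K$ the set $A$ is covered by $e^D$ translates of a set $H+\psi(B)$ of size at most $e^D|A|$. Here $H$ is a subgroup, $\psi: \Z^k \to G$ is a homomorphism with $k \leq D$, and $B$ is the set of lattice points in a symmetric convex body. By the theorem of van Hintum and Keevash \cite{hk}, $B$ lies in a generalised arithmetic progression $P'$ of rank at most $k$ and size at most $D^{O(D)}|B|$.

As $|P'+B| \leq 2^k|P'|$, Ruzsa's covering lemma covers $P'$ by $D^{O(D)}$ translates of $B-B$. A volume packing argument covers $B-B$ by $5^k$ translates of $B$. Thus $P := \psi(P')$ obeys $|H+P| \leq D^{O(D)}|A|$. If $U$ is uniform on $H+P$, then $U_A-U$ takes at most $e^D 2^k |H+P|$ values, so $\dist_R(U_A,U) \ll D\log D$. Now apply the triangle inequality and Theorem \ref{transport}.
\end{proof}

\section{Regularisation}\label{reg-sec}

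For distributions $p,q$ on $G$, write
$$ \Delta(p,q) := \Ent(p*q)-\tfrac12\Ent(p)-\tfrac12\Ent(q).$$
From now on $X,Y$ are independent with distributions $p,q$, and $r := p*q$.

\begin{definition}[Regular pair] The pair $(p,q)$ is \emph{regular} if
\begin{equation}\label{regular}
\log p(x)+\Ent(p) \leq 2\big( \E \log r(x+Y)+\Ent(r) \big)+4
\end{equation}
for all $x$ in the support of $p$, and the same holds with the roles of $p$ and $q$ exchanged.
\end{definition}

\begin{lemma}[Selection lemma]\label{select} For any distributions $p_0,q_0$ there is a regular pair $(p,q)$ with
$$ \Delta(p,q)+\|p-p_0\|_{\ell^1}+\|q-q_0\|_{\ell^1} \leq \Delta(p_0,q_0).$$
\end{lemma}

\begin{proof} Minimise the left-hand side over the compact set of pairs $(p,q)$ supported within the supports of $p_0$ and $q_0$. If $p(x)>0$, then $p_t := (1+t)p-t1_{\{x\}}$ is admissible for small $t>0$, and $\|p_t-p\|_{\ell^1} \leq 2t$. At $t=0$, the derivatives of $\Ent(p_t)$ and $\Ent(p_t*q)$ are $\Ent(p)+\log p(x)$ and $\Ent(r)+\E\log r(x+Y)$. Minimality now gives \eqref{regular}, and the argument for $q$ is the same.
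\end{proof}

To each pair we attach the scale $N$ defined by
\begin{equation}\label{Ndef}
\Ent(p)+\Ent(q)=\log(2\pi e N^2).
\end{equation}
The factor $2$ in \eqref{regular} says, roughly, that $Np$ is bounded by the square of a local average of $Nr$. It will allow tail estimates to improve themselves.

\begin{lemma}[Bounds for regular pairs]\label{bounds} Let $(p,q)$ be regular with $\Delta(p,q) \leq 1$.
\begin{itemize}
\item[(i)] We have $p,q,r \ll 1/N$ pointwise, and $\sum_x \sqrt{p(x)} \ll \sqrt N$.
\item[(ii)] If $E,E' \subset G$ and $\theta := \P(Y \in E') \geq 1/2$, then
$$ \P(X \in E)+\sup_{x \in E} Np(x) \ll \P(X+Y \in E+E')^{2\theta}.$$
\end{itemize}
The same statements hold with $p$ and $q$ exchanged.
\end{lemma}

\begin{proof} By \eqref{gap}, the entropies of $p,q,r$ are all $\log N+O(1)$. So on the support of $p$ we have
\begin{equation}\label{EL}
\log (Np(x)) \leq 2 \E \log (Nr(x+Y))+O(1).
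\end{equation}
By \eqref{gibbs}, $\E\log r(x+Y) \leq -\Ent(q)$. Hence $p \ll 1/N$, and likewise $q,r \ll 1/N$. By Jensen's inequality, \eqref{EL} also gives $\sqrt{Np(x)} \ll N \E r(x+Y)$. Summing over $x$ completes the proof of (i).

For (ii), put $\beta := \P(X+Y \in E+E')$ and $w(x) := \sum_{y \in E'} q(y)r(x+y)$. In \eqref{EL}, use Jensen's inequality on the event $Y \in E'$, and the bound $Nr \ll 1$ on its complement. This gives $Np(x) \ll (Nw(x))^{2\theta}$. On $E$ we have $Nw \ll \beta$, and therefore both $Np \ll \beta^{2\theta}$ and $p \ll \beta^{2\theta-1}w$. Since $\sum_{x \in E} w(x) \leq \beta$, the claim follows.
\end{proof}

\section{A qualitative inverse theorem}\label{qual-sec}

In the remaining sections $G$ is torsion-free, and all objects, including $G$, may depend on a parameter $n \to \infty$, which we usually suppress. The notation $o(\cdot)$ refers to this limit. We pass to subsequences freely, and take $n$ large whenever necessary.

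\begin{proposition}[Regular near-extremisers are gaussian]\label{qual} Let $(p,q)$ be regular, with $N \to \infty$ and $\Delta(p,q) \leq \frac12\log 2+o(1)$. Then along a subsequence one can translate $p$ and $q$ so that both are supported in the same infinite cyclic subgroup of $G$. Identifying this subgroup with $\Z$, we have
\begin{equation}\label{close}
\sum_{x \in \Z} |p(x)-\phi_N(x)|=o(1), \qquad p(x) \ll \frac1N e^{-0.45 x^2/N^2},
\end{equation}
and similarly for $q$.
\end{proposition}

We use three known results. Write $\Ent_\R(f) := \int_\R F(f)$ for a probability density $f$.
\begin{itemize}
\item (Entropy power inequality \cite{stam}) If the entropies are finite, then
$$\Ent_\R(f*g) \geq \tfrac12 \Ent_\R(f)+\tfrac12\Ent_\R(g)+\tfrac12\log 2,$$
with equality only if $f,g$ are gaussians of equal variance. For the case of equality without moment hypotheses, see \cite{gk}.
\item (Pollard's theorem \cite{pollard}) For finite $A,B \subset G$ and integers $0 \leq t \leq \min(|A|,|B|)$, one has $\sum_z \min(t,1_A*1_B(z)) \geq t(|A|+|B|-t)$. Consequently, for any finite $C \subset G$,
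\begin{equation}\label{pollard}
\sum_{z \in C} 1_A*1_B(z) \leq t|C|+(|A|-t)(|B|-t).
\end{equation}
\item (The $3k-4$ theorem for differences \cite{ls}) If $A \subset G$ is finite and $|A-A| \leq 3|A|-4$, then $A$ lies in an arithmetic progression of length $|A-A|-|A|+1$.
\end{itemize}
The last two are usually stated in $\Z$ or in a cyclic group of prime order. They pass to torsion-free groups by a Freiman isomorphism of sufficiently high order \cite[Lemma 5.25]{tao-vu}.

We first determine the sizes of the level sets of $p$ and $q$, then their additive structure, and finally the tails.

List distinct elements $x_1,x_2,\ldots$ of $G$, including the whole support of $p$, so that $p(x_1) \geq p(x_2) \geq \ldots$. For $a \geq 0$ let $A_a := \{x_j: j \leq aN\}$. Define an even probability density $f_n$ on $\R$ by $f_n(t) := Np(x_j)$ for $j-1 \leq 2N|t|<j$. Define $B_b,g_n$ from $q$, and $C_c,\rho_n$ from $r$, in the same way. Finally, with $I_a := [-a/2,a/2]$, put
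$$ \tau_n(a,b,c) := \frac1{N^2} \sum_{z \in C_c} 1_{A_a}*1_{B_b}(z), \qquad T(a,b,c) := \int_{I_c} 1_{I_a}*1_{I_b}.$$

\begin{lemma}[Gaussian profile]\label{profile} Along a subsequence, $f_n,g_n \to \phi$ almost everywhere and in $L^1$, and $\tau_n \to T$ locally uniformly.
\end{lemma}

\begin{proof} We have $\Ent_\R(f_n)=\Ent(p)-\log N$, and similarly for $g_n$ and $\rho_n$. Hence
$$ \Ent_\R(f_n)+\Ent_\R(g_n)=\log(2\pi e), \qquad \Ent_\R(\rho_n) \leq \tfrac12\log(4\pi e)+o(1).$$
By Lemma \ref{bounds}(i), all three densities are bounded by an absolute constant $C_0$, and $\int \sqrt{f_n}+\sqrt{g_n} \ll 1$. By monotonicity it follows that $f_n,g_n \ll (1+t^2)^{-1}$. Helly's selection theorem lets us assume that $f_n,g_n,\rho_n$ converge almost everywhere to some $f,g,\rho$. By dominated convergence, $f,g$ are probability densities with $\Ent_\R(f)+\Ent_\R(g)=\log(2\pi e)$.

Since $\int \rho_n \log(C_0/\rho_n) \ll 1$ and $\rho_n(t) \leq 1/|2t|$, the $\rho_n$ are tight. So $\rho$ is also a probability density, and Fatou's lemma gives $\Ent_\R(\rho) \leq \frac12\log(4\pi e)$.

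The $\tau_n$ are uniformly Lipschitz on compact sets, up to errors that tend to zero. We may therefore assume that they converge locally uniformly to a continuous function $\tau$. By \eqref{pollard},
$$ \tau(a,b,c) \leq \min_{0 \leq t \leq \min(a,b)} \big( tc+(a-t)(b-t) \big) = T(a,b,c);$$
the minimum is attained at $t=1_{I_a}*1_{I_b}(c/2)$.

Let $a_n(u),b_n(u),a(u),b(u)$ be the measures of the sets on which $f_n,g_n,f,g$ exceed $u$. Then $\{Np>u\}=A_{a_n(u)}$ and $\{Nq>u\}=B_{b_n(u)}$, so
$$ \sum_{z \in C_c} r(z)=\int_0^{C_0}\!\int_0^{C_0} \tau_n(a_n(u),b_n(u'),c)\,du\,du'.$$
The integrand is $O((uu')^{-1/2})$. Passing to the limit, we obtain
\begin{equation}\label{major}
\int_{I_c} \rho=\iint \tau(a(u),b(u'),c)\,du\,du' \leq \iint T(a(u),b(u'),c)\,du\,du'=\int_{I_c} f*g
\end{equation}
for every $c>0$.

The function $\log(C_0/\rho)$ is non-negative and non-decreasing in $|t|$. Thus \eqref{major} gives $\int \rho \log(C_0/\rho) \geq \int (f*g) \log(C_0/\rho)$, that is,
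$$ \Ent_\R(\rho) \geq \Ent_\R(f*g)+\int (f*g) \log \frac{f*g}{\rho}.$$
The last term is non-negative, and $\Ent_\R(f*g) \geq \frac12\log(4\pi e)$ by the entropy power inequality. So equality holds throughout, which forces $\rho=f*g$ and $f=g=\phi$. In particular \eqref{major} is an equality. As $a(u)=b(u)$ is now continuous and takes every positive value, we conclude that $\tau=T$.
\end{proof}

For subsets of $G$, write $E \sim E'$ if their symmetric difference has size $o(N)$.

\begin{lemma}[Level sets are concentric progressions]\label{level} There are $x_0,y_0 \in G$ and $v \in G \setminus\{0\}$ such that, for every fixed $a>0$,
$$ A_a \sim \{x_0+jv: |j| \leq aN/2\}, \qquad B_a \sim \{y_0+jv: |j| \leq aN/2\}.$$
\end{lemma}

\begin{proof} Fix $a,b>0$. Since $T(a,b,a+b)=ab$ and $T(a,2a+b,a+b)=a(a+b)$, Lemma \ref{profile} gives
$$ \sum_{x \in A_a} \big( |(x+B_b) \setminus C_{a+b}| + |(C_{a+b}-x) \setminus B_{2a+b}| \big)=o(N^2).$$
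By Markov's inequality, the summand is uniformly $o(N)$ on some subset $A' \sim A_a$. It follows that
\begin{equation}\label{shift}
|(B_b+d) \setminus B_{2a+b}|=o(N) \quad \text{uniformly for } d \in A'-A'.
\end{equation}
Counting pairs in $B_b \times B_{2a+b}$ by their difference, we deduce that
$$|A'-A'| \leq (2a+b+o(1))N.$$
If $b<a$, the $3k-4$ theorem places $A'$ in a progression of length $(a+b+o(1))N$. As $b$ can be arbitrarily small, $A_a \sim P_a$ for some arithmetic progression $P_a$. By symmetry, $B_b \sim Q_b$ for some arithmetic progression $Q_b$.

Now let $a,b>0$ be arbitrary again, and let $v_a$ be the step of $P_a$. As $A' \sim P_a$, the set $A'-A'$ contains $v_a$, and contains $\pm jv_a$ for some $j=(a-o(1))N$. By \eqref{shift}, for all but $o(N)$ elements $y \in B_b$, the points $y$, $y+v_a$ and $y \pm jv_a$ all lie in $Q_{2a+b}$. So $v_a$ is $k$ times the step of $Q_{2a+b}$ for some integer $k \neq 0$, and these $y$ lie at least $|k|j$ places from each end of $Q_{2a+b}$. There are $(b-o(1))N$ such $y$, while $Q_{2a+b}$ has $(2a+b+o(1))N$ terms. Hence $|k|=1$, and $B_b$ agrees up to $o(N)$ elements with the middle $\lfloor bN \rfloor$ terms of $Q_{2a+b}$.

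If two progressions of length comparable to $N$ differ in $o(N)$ elements, then each contains two consecutive terms of the other. So they have the same step up to sign, and their centres are $o(N)$ steps apart. It follows that all the $Q_b$ share the step of $Q_1$ and, up to $o(N)$ steps, its centre. The same holds for the $P_a$ by symmetry. Finally, $P_1$ and $Q_3$ have the same step up to sign.
\end{proof}

\begin{proof}[Proof of Proposition \ref{qual}] Translate so that $x_0=y_0=0$, and identify $\Z v$ with $\Z$. Extend $\phi_N|_\Z$ by zero to $G$. Then
$$ \|p-\phi_N\|_{\ell^1(G)}=\frac1N \int_0^\infty |\{Np>u\} \,\triangle\, \{N\phi_N>u\}|\,du=o(1)$$
by Lemmas \ref{profile} and \ref{level} and dominated convergence. The same holds for $q$.

In particular, $\eps := \P(X \notin \Z)+\P(Y \notin \Z)$ is $o(1)$. Lemma \ref{bounds}(ii), with $E=G\setminus \Z$ and $E'=\Z$, gives $\eps \ll \eps^{3/2}$. Thus $\eps=0$ for large $n$.

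It remains to prove the pointwise bound. Let $M(t)$ be the larger of $\P(|X| \geq tN)$ and $\P(|Y| \geq tN)$, and let $\mathcal S(R,\kappa)$ be the statement that
$$ M(t) \leq 2e^{-\kappa t^2} \quad \text{for } 0 \leq t \leq R.$$
Let $R_0$ be a large absolute constant. By what we have just shown, $\mathcal S(R_0,1/2)$ holds for large $n$.

Suppose that $\mathcal S(R,\kappa)$ holds with $R \geq R_0$ and $0.45 \leq \kappa \leq 0.5$. For $1 \leq t \leq \sqrt2 R$, splitting according to the integer part of $|X|/N$ gives
$$ \P(|X+Y| \geq tN) \leq \sum_{0 \leq j \leq t} M(j)M((t-j-1)_+) \leq 4(t+1)e^{-\kappa(t-1)^2/2}.$$
Indeed, either both arguments of $M$ are at most $R$, in which case their squares sum to at least $(t-1)^2/2$, or one exceeds $R$, in which case we use $M(R) \leq 2e^{-\kappa t^2/2}$.

For $R \leq t \leq \sqrt2R$, apply Lemma \ref{bounds}(ii) with $E=\{|x| \geq tN\}$ and $E'=\{|y|<\sqrt R N\}$. Here $\theta \geq 1-2e^{-\kappa R}$, and $E+E'$ lies in $\{|z| \geq (t-\sqrt R)N\}$. We obtain
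\begin{equation}\label{tail}
M(t)+\sup_{|x| \geq tN} N(p(x)+q(x)) \leq \exp\big( -\kappa(1-C_1R^{-1/2})t^2 \big)
\end{equation}
for an absolute constant $C_1$. In particular, $\mathcal S(\sqrt2R,\kappa(1-C_1R^{-1/2}))$ holds.

Choose $R_0$ so large that $\prod_{k \geq 0}(1-C_1(2^{k/2}R_0)^{-1/2}) \geq 0.9$. We can then iterate indefinitely with $\kappa \geq 0.45$, and \eqref{tail} gives the pointwise bound in \eqref{close} for $|x| \geq R_0N$. The remaining $x$ are covered by Lemma \ref{bounds}(i).
\end{proof}

\section{Expansion around a gaussian}\label{local-sec}

Let $p,q$ be distributions on $\Z$ obeying \eqref{Ndef} and \eqref{close}, with $N \to \infty$. Put
$$ \mu_1 := \E X, \quad \mu_2 := \E Y, \quad s^2 := \tfrac12(\Var X+\Var Y), \quad \vartheta := e^{-2\pi^2s^2}.$$
By \eqref{close}, $s=(1+o(1))N$ and $\mu_1,\mu_2=o(s)$. We compare $p,q,r$ with the unnormalised gaussians on $\Z$ given by
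$$ \gamma_1(x) := \phi_s(x-\mu_1), \quad \gamma_2(x) := \phi_s(x-\mu_2), \quad \gamma_3(x) := \phi_{\sqrt2 s}(x-\mu_1-\mu_2).$$
With $\Psi(w) := (1+w)\log(1+w)-w \geq 0$, define the relative entropy
$$ D_1 := \sum_x \gamma_1(x) \Psi\Big( \frac{p(x)}{\gamma_1(x)}-1 \Big).$$
Define $D_2$ from $(q,\gamma_2)$ and $D_3$ from $(r,\gamma_3)$ in the same way.

\begin{proposition}[Local inequality]\label{local} Along a subsequence,
\begin{align}
\Ent(p)+\Ent(q) &= \log(2\pi es^2)-D_1-D_2+O(\vartheta), \label{entsum} \\
\Delta(p,q) &\geq \tfrac12\log 2+\tfrac15(D_1+D_2)-(4+o(1))\vartheta. \label{localineq}
\end{align}
\end{proposition}

The rest of this section is devoted to the proof. The Poisson summation formula gives, for $i=1,2$,
\begin{equation}\label{mass}
\sum_x \gamma_i(x)=1+2\vartheta\cos(2\pi\mu_i)+O(\vartheta^2), \qquad \sum_x \gamma_3(x)=1+O(\vartheta^2).
\end{equation}
It also shows that for $j=0,1,2$ the sum $\sum_x \gamma_i(x)(\frac{x-\mu_i}{s})^j$ equals $\int t^j\phi(t)\,dt+O(s^2\vartheta)$. Completing the square, we have
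$$ \gamma_1*\gamma_2(z)=\gamma_3(z)\sum_x \phi_{s/\sqrt2}\Big( x-\frac{z+\mu_1-\mu_2}{2} \Big).$$
So another application of Poisson summation gives
\begin{equation}\label{alias}
\gamma_1*\gamma_2=(1+k)\gamma_3, \qquad k(z)=2\sqrt\vartheta\,(-1)^z\cos(\pi(\mu_1-\mu_2))+O(\vartheta^2).
\end{equation}

Since $\log\gamma_1$ is quadratic, we have the identity
\begin{equation}\label{ident}
\Ent(p)=\tfrac12\log(2\pi s^2)+\frac{\Var X}{2s^2}-D_1+\sum_x\gamma_1(x)-1,
\end{equation}
and there are analogous identities for $q$ and $r$. Together with \eqref{mass}, these give \eqref{entsum} and
$$ \Delta(p,q) \geq \tfrac12\log 2+\tfrac12(D_1+D_2)-D_3-2\vartheta-O(\vartheta^2).$$
Put $\delta := (D_1+D_2+\vartheta)^{1/2}$, which is $o(1)$ by \eqref{Ndef} and \eqref{entsum}. To prove \eqref{localineq} it now suffices to show that
\begin{equation}\label{goal}
D_3 \leq \tfrac14(D_1+D_2)+2\vartheta+o(\delta^2).
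\end{equation}

The idea is to divide the perturbations $p-\gamma_1$ and $q-\gamma_2$ by $\delta$ and take weak limits. For a function $f$ on $\Z$, write $f^\sharp(t) := sf(\lfloor st \rfloor)$. By \eqref{close}, the functions $p^\sharp,q^\sharp,\gamma_1^\sharp,\gamma_2^\sharp$ converge to $\phi$ in $L^1(\R)$ and are $O(e^{-2t^2/5})$. Also $\gamma_3^\sharp \gg e^{-t^2/4-|t|}$.

Let $m := (p^\sharp+2\gamma_1^\sharp)/3$. By \eqref{psi}, the function $U := (p^\sharp-\gamma_1^\sharp)/(\delta\sqrt m)$ obeys $\|U\|_{L^2}^2 \leq 2D_1/\delta^2 \leq 2$. We may therefore assume that $U$ converges weakly in $L^2$ to $u_1\sqrt\phi$, for some $u_1 \in L^2(\phi\,dt)$. Define $u_2$ from $q$ in the same way, and put $u := u_1+u_2$. Then
\begin{equation}\label{lsc}
\int u^2\phi \leq 2\int (u_1^2+u_2^2)\phi \leq 4\liminf_{n \to \infty} \frac{D_1+D_2}{\delta^2}.
\end{equation}
Suppose that $\xi_n \to \xi$ locally in measure and $|\xi_n(t)| \ll 1+t^2$. Then $\xi_n\sqrt m \to \xi\sqrt\phi$ strongly in $L^2$, and hence
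\begin{equation}\label{test}
\frac1\delta \int (p^\sharp-\gamma_1^\sharp)\xi_n \to \int u_1\xi\phi.
\end{equation}
The same holds for $q$. Take $\xi_n(t)=((\lfloor st \rfloor-\mu_i)/s)^j$, with $i=1$ for $p$ and $i=2$ for $q$, and add the two results. By the choice of $\mu_1,\mu_2,s$, and because $s^2\vartheta=o(\delta)$, we obtain
\begin{equation}\label{orth}
\int u(t)t^j\phi(t)\,dt=0 \quad \text{for } j=0,1,2.
\end{equation}

Next consider
$$ \zeta := r-\gamma_1*\gamma_2=(p-\gamma_1)*q+(q-\gamma_2)*\gamma_1.$$
For fixed $t$, the first term contributes $\int (p^\sharp-\gamma_1^\sharp)\xi_n$ to $\zeta^\sharp(t)$, where $\xi_n(y) := sq(\lfloor st \rfloor-\lfloor sy \rfloor)$. This function is $O(e^{-2(t-y)^2/5})$, and converges to $\phi(t-y)$ in $L^1$. The second term is similar. By \eqref{test}, $\zeta^\sharp/\delta$ converges pointwise to $(u\phi)*\phi$. By the Cauchy-Schwarz inequality,
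$$ \zeta^\sharp(t)^2 \ll \delta^2\int e^{-2y^2/5}e^{-4(t-y)^2/5}\,dy \ll \delta^2e^{-4t^2/15},$$
and so
\begin{equation}\label{dom}
\zeta^\sharp(t)^2/\gamma_3^\sharp(t) \ll \delta^2 e^{-t^2/60+|t|}.
\end{equation}
It is to make this last function integrable that we needed an exponent close to $1/2$ in \eqref{close}.

By \eqref{alias}, $w := r/\gamma_3-1$ equals $k+\zeta/\gamma_3$, and $k=O(\delta)$. In particular $w(\lfloor st \rfloor) \to 0$ for each fixed $t$. We have $0 \leq \Psi(w) \leq w^2$ always, and $\Psi(w)=(\frac12+o(1))w^2$ as $w \to 0$. Dominated convergence, justified by \eqref{dom}, therefore gives
$$ D_3=\frac12\sum_z \gamma_3k^2+\sum_z k\zeta+\frac12\sum_z \frac{\zeta^2}{\gamma_3}+o(\delta^2).$$
The first term is at most $2\vartheta+o(\delta^2)$, by \eqref{alias}. The second is $o(\delta^2)$, because $\zeta^\sharp/\delta$ converges in $L^1$ and hence $\sum_z(-1)^z\zeta(z)=o(\delta)$.

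For the third term, let $\psi_0,\psi_1,\ldots$ be the Hermite polynomials, orthonormal in $L^2(\phi\,dt)$. They obey $(\psi_j\phi)*\phi=2^{-j/2}\psi_j(\cdot/\sqrt2)\phi_{\sqrt2}$. By \eqref{dom} and \eqref{orth},
$$ \frac1{\delta^2}\sum_z \frac{\zeta^2}{\gamma_3} \to \int \frac{((u\phi)*\phi)^2}{\phi_{\sqrt2}}=\sum_{j \geq 3}2^{-j}\Big( \int u\psi_j\phi \Big)^2 \leq \frac18\int u^2\phi.$$
By \eqref{lsc}, the third term is thus at most $\frac14(D_1+D_2)+o(\delta^2)$. This proves \eqref{goal}, and with it Proposition \ref{local}.

\section{Proof of Theorems \ref{epi} and \ref{stab}}\label{final-sec}

It remains to return from the regular pair to the original one.

\begin{proposition}\label{seq} Let $p_0,q_0$ be distributions with $h := \Ent(p_0)+\Ent(q_0) \to \infty$ and $\Delta(p_0,q_0) \leq \frac12\log 2+o(1)$. Then along a subsequence there are discrete gaussians $\Gamma_1,\Gamma_2$ of the same step and width such that
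$$ \Delta(p_0,q_0) \geq \tfrac12\log 2-(4+o(1))\Err(h)+c\big( \Hel(p_0,\Gamma_1)^2+\Hel(q_0,\Gamma_2)^2 \big),$$
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof} Let $(p,q)$ be given by Lemma \ref{select}, and put $\eta := \|p-p_0\|_{\ell^1}+\|q-q_0\|_{\ell^1}$, so that $\eta \leq 1$. Let $p',q'$ be the normalisations of $\min(p,p_0)$ and $\min(q,q_0)$. For any $\eps$ with $\eta/2 \leq \eps \leq 1/2$ and $\eps>0$, we have $p \geq (1-\eps)p'$ and $q \geq (1-\eps)q'$, and we can write
\begin{equation}\label{split}
p_0=(1-\eps)p'+\eps p'', \qquad q_0=(1-\eps)q'+\eps q''
\end{equation}
for some distributions $p'',q''$.

We first check that $N \to \infty$. Take $\eps=1/2$, and apply \eqref{mix} to this splitting of $p_0$ and the trivial splitting of $q_0$. This gives $\Delta(p',q_0) \ll 1$. By \eqref{gap}, $\Ent(p')=\Ent(q_0)+O(1)=h/2+O(1)$. By concavity, $\Ent(p) \geq \frac12\Ent(p') \to \infty$, as required.

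We may therefore apply Propositions \ref{qual} and \ref{local}, translating $p_0,q_0$ along with $p,q$. Writing $\xi := \Delta(p_0,q_0)-\frac12\log 2$, we obtain
\begin{equation}\label{star}
\xi \geq \tfrac15(D_1+D_2)+\eta-(4+o(1))\vartheta.
\end{equation}
Let $\Gamma_i$ be the normalisation of $\gamma_i$. We have $\Hel(p_0,p)^2 \leq \|p-p_0\|_{\ell^1}$. Also $\Hel(p,\gamma_1)^2 \leq D_1$ by \eqref{psi}, and $\Hel(\gamma_1,\Gamma_1)^2 \ll \vartheta^2$ by \eqref{mass}. The same bounds hold for $q$. So the triangle inequality and \eqref{star} give
$$ \xi+(4+o(1))\vartheta \geq \tfrac1{15}\big( \Hel(p_0,\Gamma_1)^2+\Hel(q_0,\Gamma_2)^2 \big).$$
If $\xi \geq \vartheta$, the left-hand side is at most $6\xi$ and we are done. Suppose instead that $\xi<\vartheta$. It then suffices to show that $\vartheta \leq (1+o(1))\Err(h)$, which will follow from
\begin{equation}\label{hbound}
h \leq \log(2\pi es^2)+o(s^{-2}).
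\end{equation}

By \eqref{star} and \eqref{localineq}, both $\eta$ and $\Delta(p_0,q_0)-\Delta(p,q)$ are $O(\vartheta)$. We now use \eqref{split} with $\eps := \sqrt\vartheta$. The distributions $p'$, $q'$, $p'*q'$ are within $O(\eps)$ of $p,q,r$ in $\ell^1$, and are bounded pointwise by $4p,4q,4r$. By \eqref{cont} and \eqref{close},
$$ |\Ent(p')-\Ent(p)| \ll \sum_x |p'(x)-p(x)|^{1/2} \ll \eps^{1/4}\sum_x p(x)^{1/4} \ll \eps^{1/4}s=o(s^{-2}).$$
The same estimate holds for $q'$ and $p'*q'$. Hence $\Delta(p',q')=\Delta(p_0,q_0)+o(s^{-2})$, and \eqref{mix} gives
$$ \eps\big( \Delta(p'',q')+\Delta(p',q'') \big)=o(s^{-2}).$$
By \eqref{gap}, it follows that
$$\eps(\Ent(p'')+\Ent(q'')) \leq \eps(\Ent(p')+\Ent(q'))+o(s^{-2}).$$
Applying \eqref{concave} to \eqref{split}, we conclude that
$$ h \leq \Ent(p')+\Ent(q')+o(s^{-2})=\Ent(p)+\Ent(q)+o(s^{-2}).$$
Now \eqref{hbound} follows from \eqref{entsum}.
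\end{proof}

If \eqref{main} were false, there would be a fixed $\eps>0$ and a sequence with $h \to \infty$ and $\Delta(p_X,p_Y)<\frac12\log 2-(4+\eps)\Err(h)$. This contradicts Proposition \ref{seq}.

If Theorem \ref{stab} were false, there would be a counterexample with $C=n$ for each $n$. The left-hand side of that theorem is at most $4$, so
$$\Delta(p_X,p_Y)-\tfrac12\log 2+n\Err(h)<4/n.$$
As $\Delta \geq 0$, this forces $h \to \infty$ and $\Delta(p_X,p_Y) \leq \frac12\log 2+o(1)$. Again we contradict Proposition \ref{seq}.

Finally we prove \eqref{sharp}. The lower bound follows from \eqref{main}. For the upper bound we may take $G=\Z$. Choose $s$ with $2\pi es^2=e^{2h}+e^{-h}$, so that $\vartheta := e^{-2\pi^2s^2}$ equals $(1+o(1))\Err(2h)$. Define $\gamma_1=\gamma_2$ and $\gamma_3$ as in Section \ref{local-sec}, with $\mu_1=\mu_2=0$. Let $p$ be the normalisation of $\gamma_1$, and let $V=s^2+O(s^4\vartheta)$ be its variance. By \eqref{mass},
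$$ \Ent(p)=\tfrac12\log(2\pi s^2)+\frac V{2s^2}+2\vartheta+O(\vartheta^2),$$
which exceeds $h$ when $h$ is large. By \eqref{mass} and \eqref{alias},
$$\frac{p*p(z)}{\gamma_3(z)}-1=2\sqrt\vartheta\,(-1)^z+O(\vartheta),$$
so $D_3=2\vartheta+O(\vartheta^{3/2})$. The analogue of \eqref{ident} for $p*p$ now gives
$$ \Ent(p*p)=\tfrac12\log(4\pi s^2)+\frac{V}{2s^2}-2\vartheta+O(\vartheta^{3/2}).$$
Subtracting, we obtain $\Ent(p*p)-\Ent(p)=\frac12\log 2-4\vartheta+O(\vartheta^{3/2})$. Conditioning $p$ to a sufficiently long interval makes it finitely supported, and changes both entropies by as little as we please. This completes the proof of Theorem \ref{epi}.

\appendix

\section{Elementary entropy inequalities}\label{app}

The function $F$ is concave and subadditive, and for $0 \leq a,b \leq 1/e$ one has
\begin{equation}\label{cont}
|F(a)-F(b)| \leq F(|a-b|) \ll |a-b|^{1/2};
\end{equation}
see \cite[Appendix A]{tao}. If $Y$ has distribution $q$, and $f \geq 0$ has sum at most one, then Jensen's inequality gives
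\begin{equation}\label{gibbs}
\E\log f(Y) \leq -\Ent(q).
\end{equation}
Since $\Ent(p*q) \geq \max(\Ent(p),\Ent(q))$, we have
\begin{equation}\label{gap}
\Delta(p,q) \geq \tfrac12|\Ent(p)-\Ent(q)|.
\end{equation}
If $p=(1-\eps)p'+\eps p''$, then
\begin{equation}\label{concave}
0 \leq \Ent(p)-(1-\eps)\Ent(p')-\eps\Ent(p'') \leq F(\eps)+F(1-\eps).
\end{equation}
Suppose also that $q=(1-\eps)q'+\eps q''$. Apply the concavity of entropy to $p*q$, apply the upper bound in \eqref{concave} to $p$ and $q$, and discard the term $\eps^2\Delta(p'',q'') \geq 0$. This gives
\begin{equation}\label{mix}
\Delta(p,q) \geq (1-\eps)^2\Delta(p',q')+\eps(1-\eps)\big( \Delta(p'',q')+\Delta(p',q'') \big)-F(\eps)-F(1-\eps).
\end{equation}

Lastly, for $w \geq -1$ we have the standard bounds
\begin{equation}\label{psi}
\max\Big( (\sqrt{1+w}-1)^2, \frac{w^2}{2(1+w/3)} \Big) \leq \Psi(w) \leq w^2.
\end{equation}
The first lower bound and the upper bound follow from $1-1/t \leq \log t \leq t-1$, with $t=\sqrt{1+w}$ and $t=1+w$ respectively. For the second lower bound, observe that $(1+w/3)\Psi(w)-w^2/2$ vanishes together with its derivative at $w=0$, and has second derivative $\frac23\Psi(w)/(1+w) \geq 0$.

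\end{document}
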